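\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof of Subset-Sum Density Realization\\ in Locally Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that an abelian group $G$ is the union of finite subgroups $G_1\leq G_2\leq\cdots$ and that $2G$ is infinite. Hegyv\'ari, Pham and Xue proved that every interval $[\alpha,\beta]\subseteq[0,1]$ is the set of limit points of
\[
 \left(\frac{|\PP(A)\cap G_i|}{|G_i|}\right)_{i\geq1}
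\]
for some $A\subseteq G$, where $\PP(A)$ is the set of finite subset sums of $A$. We give a short, self-contained proof by a single construction in $G$ itself, with no structure theory of abelian groups. The construction makes these ratios follow the densities $|X\cap[1,k]|/k$ of any given set $X$ of positive integers, up to an error $O(1/k)$ and a change of time scale.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The finite subset sums of a set $A$ in an additive abelian group form the set
\[
\PP(A):=\left\{\sum_{a\in F}a:\, F\subseteq A,\ |F|<\infty\right\},
\]
in which $F=\varnothing$ contributes the element $0$.

For $X\subseteq\N=\{1,2,\ldots\}$, put $\delta_k(X):=|X\cap[1,k]|/k$. Since
\begin{equation}\label{eq:slow}
 |\delta_{k+1}(X)-\delta_k(X)|\leq\frac1{k+1},
\end{equation}
the limit points of this sequence fill the interval between its lower and upper limits, which are the lower and upper densities of $X$. Ruzsa \cite{Ruzsa91} asked whether these two densities can be prescribed freely when $X$ is required to have the form $\PP(A)$, and Hegyv\'ari \cite{Heg95} showed that they can. Recently Hegyv\'ari, Pham and Xue \cite{HPX26} solved the corresponding problem in locally finite abelian groups. This paper gives a simpler proof of their theorem.

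\subsection{Filtered groups and the main results}

Throughout, $G$ is a countable locally finite abelian group and $G_\bullet$ is a \emph{filtration} of $G$, that is, a chain $G_1\leq G_2\leq\cdots$ of finite subgroups with union $G$. The density of $S\subseteq G$ at \emph{level} $i$ is
\[
 d_i(S):=\frac{|S\cap G_i|}{|G_i|}.
\]
Following \cite{HPX26}, we write $\mathcal L_{G_\bullet}(A)$ for the set of subsequential limits of $\bigl(d_i(\PP(A))\bigr)_{i\geq1}$, and we put $2G:=\{2g:g\in G\}$. The main result is \cite[Theorem~1.3]{HPX26}.

\begin{theorem}[Hegyv\'ari--Pham--Xue]\label{thm:main}
Suppose that $|2G|=\infty$. For every filtration $G_\bullet$ and all $0\leq\alpha\leq\beta\leq1$, some set $A\subseteq G$ satisfies
\[
 \mathcal L_{G_\bullet}(A)=[\alpha,\beta].
\]
\end{theorem}

The hypothesis is necessary, by the following result \cite[Theorem~1.4]{HPX26}.

\begin{theorem}[Hegyv\'ari--Pham--Xue]\label{thm:obstruction}
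Suppose that $|2G|<\infty$. For every filtration $G_\bullet$ and every $A\subseteq G$, there is $m\in\Z_{\geq0}\cup\{\infty\}$ such that, with $2^{-\infty}:=0$,
\[
 \mathcal L_{G_\bullet}(A)\subseteq\left[\frac{2^{-m}}{|2G|},\,2^{-m}\right].
\]
\end{theorem}

Hence all intervals can be realized exactly when $2G$ is infinite. Our construction also gives the next statement at once. For $\beta>0$ it is \cite[Theorem~1.6]{HPX26}.

\begin{corollary}\label{cor:BB}
In Theorem~\ref{thm:main}, the set $A$ can be chosen so that $B+B\subseteq\PP(A)$ for some infinite $B\subseteq\PP(A)$.
\end{corollary}

\subsection{Relation to previous work}

Densities along a filtration were studied for ordinary sumsets by Bienvenu and Hennecart \cite{BienHen}. For subset sums, the closest work is \cite{HPX26}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. That proof uses basic subgroups and the structure of divisible and of bounded groups to pass to one of four types of quotient. It then carries out two separate constructions. The locally cyclic one relies on special sets of integers and maintains an interval structure in every coset. The one for direct sums of copies of $\Z/p\Z$ or $\Z/4\Z$ relies on a basis adapted to the filtration, on sets whose subset sums miss exactly one point, and on a rule for choosing which of these sets to enlarge. None of these steps is needed here.

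Several ideas of \cite{HPX26} are retained. We protect earlier levels by their separation condition (Lemma~4.2 there), and we place a whole subgroup inside $A$, as in their Lemma~3.1. Raising the density by a pair of summands $y,y+h$ comes from their Lemmas~4.4 and~5.4. Lowering it by a truncated progression, or by many copies of an almost full set, comes from their Lemmas~4.3 and~5.7. Our proof of Theorem~\ref{thm:obstruction} is a condensed form of theirs. The elementary identities used in Section~\ref{sec:basic}, and the averaging argument that selects a dense coset, are folklore.

The simplification has three sources. We allow repeated summands and remove the repetitions at the end. We control the intermediate levels of a decreasing step by a translation. Finally, we raise the density by making the set almost invariant under an earlier subgroup of the filtration, so that the resulting density is a telescoping product.

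In \cite{HPX26}, the $B+B$ conclusion is deduced from a separate result, Theorem~7.1, about arbitrary subset-sum sets of positive upper density. We neither use nor reprove that result.

\subsection{Outline of the proof}

We build subgroups $H_1\leq H_2\leq\cdots$ from the filtration, and sets $S_k\subseteq H_k$, by alternating two operations. \emph{Thinning} multiplies the density by a factor that can be prescribed as accurately as we wish. \emph{Filling} along a subgroup $L$ raises the density of a set $S$ almost to that of $S+L$, and does not change the density of an $L$-invariant set.

In round $k$ we thin by a factor close to $k/(k+1)$. Adding the subgroup $H_b$ to $S_k$ erases the effect of the rounds before round $b$. So, as long as we have filled only along subgroups of $H_b$, the density of $S_k+H_b$ is about
\[
 \frac b{b+1}\cdot\frac{b+1}{b+2}\cdots\frac{k-1}{k}=\frac bk.
\]
Given $X\subseteq\N$, we therefore fill in round $k$ along $H_b$ with $b=|X\cap[1,k]|$. The density then stays close to $\delta_k(X)$, and it suffices to take any $X$ with lower density $\alpha$ and upper density $\beta$.

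\subsection{Organization of the paper}

Section~\ref{sec:basic} collects three facts about subset sums with repetitions. Section~\ref{sec:construction} contains the two operations and the construction. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{Basic lemmas for cubes}\label{sec:basic}

A \emph{cube} (a homogeneous Hilbert cube) is a set of the form
\[
 \{0,g_1\}+\cdots+\{0,g_n\},
\]
where $n\geq0$ and the elements $g_s\in G$ need not be distinct. Every cube contains $0$, and a sum of cubes is a cube. For $m\geq1$, the progression
\[
 [m]y:=\{0,y,\ldots,(m-1)y\}
\]
is a cube. We shall often use the fact that, for a subgroup $H$,
\begin{equation}\label{eq:separation}
 S\subseteq H\quad\text{and}\quad C\cap H=\{0\}
 \qquad\Longrightarrow\qquad (S+C)\cap H=S.
\end{equation}

\begin{lemma}\label{lem:translate}
If $C$ is a cube and $z\in C$, then $C-z$ is a cube.
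\end{lemma}

\begin{proof}
Write $z$ as a sum of some of the $g_s$, and use $\{0,g_s\}-g_s=\{0,-g_s\}$ for each of them.
\end{proof}

\begin{lemma}\label{lem:digits}
Let $H\leq K$ be finite subgroups with $K=\langle H,y_1,\ldots,y_N\rangle$, and let $q_s$ be the order of $y_s$ modulo $\langle H,y_1,\ldots,y_{s-1}\rangle$. Every coset of $H$ in $K$ equals $\sum_sc_sy_s+H$ for exactly one choice of digits $0\leq c_s<q_s$. In particular, the cube $\sum_s[q_s]y_s$ meets each of these cosets in exactly one point.
\end{lemma}

\begin{proof}
The quotient of $K$ by $\langle H,y_1,\ldots,y_{N-1}\rangle$ is cyclic of order $q_N$, generated by the image of $y_N$. This determines $c_N$, and the lemma follows by induction on $N$.
\end{proof}

The next lemma removes repeated summands.

\begin{lemma}\label{lem:distinct}
Let $\{0\}\neq H_1\leq H_2\leq\cdots$ be subgroups of $G$, and let $E_k\subseteq H_{k+1}$ be cubes with $E_k\cap H_k=\{0\}$. Then some set $A\subseteq G$ satisfies
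\[
 \PP(A)=\bigcup_{k\geq1}(H_1+E_1+\cdots+E_k).
\]
\end{lemma}

\begin{proof}
Fix $k$, and write $H_1+E_k=H_1+\{0,g_1\}+\cdots+\{0,g_n\}$ with $n$ minimal. The right side depends only on the cosets $g_s+H_1$. By minimality, none of these cosets is $H_1$, and none occurs three times, since
\[
 \{0,g\}+\{0,g\}+\{0,g\}=\{0,g\}+\{0,2g\}.
\]
As $|H_1|\geq2$, we can make the $g_s$ distinct by moving them within their cosets. They then form a set $A_k$, disjoint from $H_1$, with $H_1+\PP(A_k)=H_1+E_k$.

By \eqref{eq:separation}, $(H_1+E_k)\cap H_k=H_1$, so $A_k\subseteq H_{k+1}\setminus H_k$. Thus $H_1,A_1,A_2,\ldots$ are pairwise disjoint. Since $\PP(H_1)=H_1$, their union is the required set $A$.
\end{proof}

\section{Subset sums with a prescribed density sequence}\label{sec:construction}

In this section $|2G|=\infty$, and the filtration is arbitrary. We prove the following more precise form of Theorem~\ref{thm:main}.

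\begin{proposition}\label{prop:follow}
For every $X\subseteq\N$, there are a set $A\subseteq G$ and levels $i_1<i_2<\cdots$ such that
\[
 d_\ell(\PP(A))=\delta_k(X)+O(1/k)\qquad(k\geq1,\ i_k\leq\ell\leq i_{k+1}).
\]
The implied constant is absolute.
\end{proposition}

\subsection{Filling along a subgroup}

\begin{lemma}\label{lem:fill}
Let $i\geq1$, $L\leq G_i$ and $\varepsilon>0$. There are a level $j>i$ and a cube $C\subseteq G_j$ with $C\cap G_i=\{0\}$ such that, for every $S\subseteq G_i$,
\begin{gather}
 d_i(S)\leq d_\ell(S+C)\leq d_i(S+L)\qquad(i\leq\ell\leq j),\label{eq:fill-band}\\
 d_j(S+C)\geq d_i(S+L)-\varepsilon.\label{eq:fill-end}
\end{gather}
\end{lemma}

\begin{proof}
Take $M\geq1$ with $|L|(2/3)^M\leq\varepsilon$, and let $h_1,\ldots,h_n$ list each element of $L$ exactly $M$ times. Since $2G$ is infinite, we can choose $y_1,\ldots,y_n$ in turn with
\[
 2y_s\notin\langle G_i,y_1,\ldots,y_{s-1}\rangle.
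\]
Take $j>i$ such that $G_j$ contains these elements. Append elements $y_{n+1},\ldots,y_N$ of $G_j$, each outside the subgroup generated so far, until $\langle G_i,y_1,\ldots,y_N\rangle=G_j$, and put $h_s:=0$ for $s>n$. The orders in Lemma~\ref{lem:digits} satisfy $q_s\geq3$ for $s\leq n$, and $q_s\geq2$ for all $s$. Define
\begin{equation}\label{eq:C}
 C:=\sum_{s=1}^N\bigl([q_s-1]y_s+\{0,y_s+h_s\}\bigr).
\end{equation}
The $s$-th summand is the union of the sets $cy_s+F_s(c)$ over $0\leq c<q_s$, where
\[
 F_s(0)=\{0\},\qquad F_s(c)=\{0,h_s\}\quad(0<c<q_s-1),\qquad F_s(q_s-1)=\{h_s\}.
\]
Consider the coset $w+G_i$ with digits $(c_s)$, where $w=\sum_sc_sy_s$. By uniqueness of the digits, $C$ meets it in $w+F$, where $F:=\sum_sF_s(c_s)$ is a nonempty subset of $L$. Taking all digits zero gives $C\cap G_i=\{0\}$. The set $S+C$ meets the same coset in $w+S+F$, whose size lies between $|S|$ and $|S+L|$. Each $G_\ell$ with $i\leq\ell\leq j$ is a union of such cosets, so \eqref{eq:fill-band} follows.

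Now choose the coset uniformly at random, so that its digits are independent and uniform. For $s\leq n$, we have $F_s(c_s)=\{0,h_s\}$ with probability at least $1-2/q_s\geq1/3$. Hence, with probability at least $1-|L|(2/3)^M\geq1-\varepsilon$, every set $\{0,h\}$ with $h\in L$ occurs among the summands of $F$. In that event $F=L$, and $S+C$ has $|S+L|$ points in the coset. This proves \eqref{eq:fill-end}.
\end{proof}

\subsection{Thinning}

We first find a cube that occupies a prescribed proportion of the cosets of a subgroup, ignoring the filtration.

\begin{lemma}\label{lem:ratio}
Let $H\leq G$ be finite, and let $I\subseteq(0,1)$ be a nonempty open interval. There are a finite subgroup $K\geq H$ and a cube $T_0\subseteq K$ whose elements are distinct modulo $H$, such that $|T_0|/[K:H]\in I$.
\end{lemma}

\begin{proof}
If the elements of $G$ have unbounded orders, choose $y$ whose order $q$ modulo $H$ is so large that $m/q\in I$ for some integer $m$. Take $K:=\langle H,y\rangle$ and $T_0:=[m]y$.

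Otherwise, the infinite group $2G$ is annihilated by a product of primes. Multiplication by one of these primes, say $p$, must then have infinite kernel on $2G$. Put $r:=p$ if $p$ is odd, and $r:=4$ if $p=2$. Each of the infinitely many elements $z\in2G$ of order $p$ lies in a cyclic subgroup of $G$ of order $r$, and this cyclic subgroup has trivial intersection with every subgroup not containing $z$. By induction, $G$ contains a direct sum $H\oplus(\Z/r\Z)^n$ for every $n$.

Let $\varepsilon>0$ be smaller than the length of $I$. Apply Lemma~\ref{lem:fill} in the group $\bigoplus_{n\geq1}\Z/r\Z$, filtered by the subgroups $(\Z/r\Z)^i$, with $i=1$, $L=\Z/r\Z$ and $S=\{0\}$. We obtain a cube $D\subseteq(\Z/r\Z)^j$ of density $\theta\geq1-\varepsilon$, and $\theta<1$ because $D\cap L=\{0\}$. The powers $1,\theta,\theta^2,\ldots$ decrease to $0$ in steps of at most $\varepsilon$, so $\theta^m\in I$ for some $m\geq1$. Take $K:=H\oplus(\Z/r\Z)^{jm}$, and let $T_0$ be the Cartesian power $D^m$ in the second summand.
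\end{proof}

A suitable translation makes such a cube behave well at every level.

\begin{lemma}\label{lem:thin}
Let $i\geq1$, and let $I\subseteq(0,1)$ be a nonempty open interval. There are $\rho\in I$, a level $j>i$ and a cube $T\subseteq G_j$ with $T\cap G_i=\{0\}$ such that, for every $S\subseteq G_i$,
\begin{equation}\label{eq:thin}
 \rho\,d_i(S)=d_j(S+T)\leq d_\ell(S+T)\leq d_i(S)\qquad(i\leq\ell\leq j).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ratio} with $H=G_i$, put $\rho:=|T_0|/[K:G_i]$, and take $j>i$ with $K\leq G_j$. Lemma~\ref{lem:digits} gives a cube $R$ of coset representatives for $K$ in $G_j$. The elements of the cube $T_1:=T_0+R$ are distinct modulo $G_i$, and $U:=G_i+T_1$ has density $\rho$ in $G_j$.

If $U$ has density at least $\rho$ in a coset of $G_{\ell+1}$, then by averaging it has density at least $\rho$ in some coset of $G_\ell$ inside it. Hence there is a chain
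\[
 G_j=Z_j\supseteq Z_{j-1}\supseteq\cdots\supseteq Z_i,
\]
where $Z_\ell$ is a coset of $G_\ell$ and $|U\cap Z_\ell|\geq\rho|G_\ell|$. Since $\rho>0$, the coset $Z_i$ meets $U$, and so contains a point $z\in T_1$. Thus $Z_\ell=z+G_\ell$ for $i\leq\ell\leq j$.

By Lemma~\ref{lem:translate}, $T:=T_1-z$ is a cube. Its elements are distinct modulo $G_i$, so $T\cap G_i=\{0\}$ and
\[
 d_\ell(S+T)=\frac{|S|\,|T\cap G_\ell|}{|G_\ell|}
 =d_i(S)\,d_\ell(G_i+T)
 =d_i(S)\,\frac{|U\cap Z_\ell|}{|G_\ell|}.
\]
The last fraction lies in $[\rho,1]$ and equals $\rho$ when $\ell=j$.
\end{proof}

\subsection{Construction of the density sequence}

\begin{proof}[Proof of Proposition~\ref{prop:follow}]
Adding $1$ to $X$ changes $\delta_k(X)$ by at most $1/k$, so assume that $1\in X$. Then $a_k:=|X\cap[1,k]|$ is nondecreasing, and $1\leq a_k\leq k$.

We construct levels $i_k$, sets $S_k\subseteq H_k:=G_{i_k}$ and real numbers $n_k\in[k,k+1)$. Choose $i_1$ with $H_1\neq\{0\}$, and put $S_1:=H_1$ and $n_1:=1$. Round $k$ has two steps.
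\begin{enumerate}
\item Apply Lemma~\ref{lem:fill} at level $i_k$, with $L=H_{a_k}$ and $\varepsilon=1/k$. This gives a level $j_k$ and a cube $C_k$.
\item Apply Lemma~\ref{lem:thin} at level $j_k$, with $I=\bigl(\frac{n_k}{k+2},\frac{n_k}{k+1}\bigr)$. This gives a factor $\rho_k$, a level $i_{k+1}$ and a cube $T_k$.
\end{enumerate}
Put
\[
 S_{k+1}:=S_k+C_k+T_k,\qquad n_{k+1}:=n_k/\rho_k\in(k+1,k+2).
\]
By \eqref{eq:separation}, the cube $C_k+T_k$ meets $H_k$ only in $0$. Lemma~\ref{lem:distinct} therefore gives a set $A$ with $\PP(A)=\bigcup_kS_k$. Repeated use of \eqref{eq:separation} shows that
\[
 \PP(A)\cap G_{i_k}=S_k,\qquad \PP(A)\cap G_{j_k}=S_k+C_k.
\]

We first compute $p_k:=d_{i_k}(S_k+H_{a_k})$. Write $b:=a_k$. For $b\leq s<k$ we have $a_s\leq b$, so the set $S_s+H_b\subseteq H_s$ is invariant under $H_{a_s}$. For this set the two bounds in \eqref{eq:fill-band} coincide, and adding $C_s$ preserves its density. Then \eqref{eq:thin} gives
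\[
 d_{i_{s+1}}(S_{s+1}+H_b)=\rho_s\,d_{i_s}(S_s+H_b).
\]
Since $S_b+H_b=H_b$ and $\rho_s=n_s/n_{s+1}$, it follows that
\[
 p_k=\prod_{b\leq s<k}\rho_s=\frac{n_b}{n_k}=\delta_k(X)+O(1/k).
\]

Now write $u_\ell:=d_\ell(\PP(A))$. By \eqref{eq:fill-band} and \eqref{eq:fill-end}, we have $p_k-1/k\leq u_{j_k}\leq p_k$. For $j_k\leq\ell\leq i_{k+1}$, \eqref{eq:thin} gives $\rho_ku_{j_k}\leq u_\ell\leq u_{j_k}$. As $\rho_k>k/(k+2)$, we obtain
\begin{equation}\label{eq:second-half}
 u_\ell=\delta_k(X)+O(1/k)\qquad(j_k\leq\ell\leq i_{k+1}).
\end{equation}
For $i_k\leq\ell\leq j_k$, \eqref{eq:fill-band} gives $u_{i_k}\leq u_\ell\leq p_k$. If $k\geq2$, then \eqref{eq:second-half} for round $k-1$, together with \eqref{eq:slow}, shows that $u_{i_k}=\delta_k(X)+O(1/k)$. For $k=1$ this is trivial. Hence the required estimate holds at these levels too.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:obstruction}, and Corollary \ref{cor:BB}}\label{sec:proofs}

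\begin{proof}[Proof of Theorem~\ref{thm:main}]
We recall the standard construction of a set $X\subseteq\N$ with lower density $\alpha$ and upper density $\beta$. For $m=1,2,\ldots$, include the next integers in $X$, stopping at the first $k$ among them with $\delta_k(X)>\beta-1/m$. Then omit the next integers, stopping at the first $k$ among them with $\delta_k(X)<\alpha+1/m$. Every run is finite, and $\delta_k(X)$ is monotone along it. By \eqref{eq:slow}, the values at the ends of the two kinds of run tend to $\beta$ and $\alpha$, respectively, and the limit points of $(\delta_k(X))$ form the interval $[\alpha,\beta]$.

For the set $A$ given by Proposition~\ref{prop:follow}, the sequences $(d_\ell(\PP(A)))$ and $(\delta_k(X))$ have the same limit points. Hence $\mathcal L_{G_\bullet}(A)=[\alpha,\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The image of $\PP(A)$ in the $\F_2$-vector space $G/2G$ is the span of the image of $A$. Thus $H:=\PP(A)+2G$ is a subgroup, whose index is $2^m$ for some $m\in\Z_{\geq0}\cup\{\infty\}$. For large $i$ we have $2G\leq G_i$, and therefore $H\cap G_i=(\PP(A)\cap G_i)+2G$. This gives
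\[
 \frac{d_i(H)}{|2G|}\leq d_i(\PP(A))\leq d_i(H).
\]
The groups $(G_i+H)/H$ increase to $G/H$, so $d_i(H)=1/[G_i+H:H]$ tends to $2^{-m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BB}]
In \eqref{eq:C}, some $s\leq n$ has $h_s=0$. The corresponding summand is $[q_s]y_s$ with $q_s\geq3$, so $y_s,2y_s\in C$. Consequently, in the proof of Proposition~\ref{prop:follow}, there are elements $b_k\in H_{k+1}\setminus H_k$ with $b_k,2b_k\in C_k\subseteq\PP(A)$. For $k\neq l$, we also have $b_k+b_l\in C_k+C_l\subseteq\PP(A)$. Take $B:=\{b_k:k\geq1\}$.
\end{proof}

\end{document}
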